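\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=31mm]{geometry}
\renewcommand{\baselinestretch}{1.1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{Coloring Dynamic Point Sets and Bottomless Rectangles: from $3k$ to $2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Points appear on a line one after another. They are to be colored with $k$ colors so that, at every moment, all colors occur among any $p(k)$ consecutive points. Equivalently, a planar point set is to be colored so that all colors occur in every bottomless rectangle with at least $p(k)$ points. Asinowski {\em et al.} (2013) showed that, for large $k$, the least possible $p(k)$ lies between $1.67k$ and $3k-2$.

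We give a deterministic semi-online algorithm which shows that $p(k)\le 2k+O(k^{13/14})$. It rests on an exact solution of the online problem in which a point may carry several colors.

We also raise the lower bound to $p(k)>ck-4$, where $c=1+1/\sqrt2>1.707$.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that points keep arriving on a line, and that each of $k$ colors has to occur among any $m$ consecutive points at all times. Whenever $m$ consecutive points miss a color, one of them must receive it. Asinowski {\em et al.}~\cite{A13} choose a point in the middle third, where an uncolored one is always available, and obtain $m=3k-2$. Can the factor $3$ be lowered?

We show that it can be lowered to $2+o(1)$. The idea is to choose the {\em newest} point, wherever it lies. Several colors may then ask for the same point, so we first allow a point to carry several colors. In Section~\ref{sec:multi} we show that, from a suitable initial state, this rule is optimal among online algorithms.

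To return to one color per point, we represent a point with $n$ colors by a group of $n$ points. The difficulty is that later arrivals pull such groups apart. In Section~\ref{sec:split} we split the input into evenly spread streams whose points arrive in contiguous batches. In Section~\ref{sec:main} we show that groups can be repaired cheaply within such a stream, and we prove the main result, Theorem~\ref{thm:main}. Like the algorithm of~\cite{A13}, ours is semi-online.

Section~\ref{sec:bottom} draws the consequences for bottomless rectangles, and Section~\ref{sec:lb} improves the constant in the lower bound from $1.677$ to $1+1/\sqrt2$. We do not determine the optimal constant. What is left open is stated in Section~\ref{sec:gap}.

\subsection*{Motivations and previous works.}

The problem belongs to the study of polychromatic colorings of geometric hypergraphs, which grew out of the decomposition of multiple coverings; see the survey~\cite{survey}. For a family of ranges, one asks how many points a range must contain before it can be guaranteed to see all $k$ colors. The answer is $O(k)$ for translates of a convex polygon~\cite{GV11}, and exactly $2k-1$ for halfplanes~\cite{SY12}.

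For bottomless rectangles, Keszegh~\cite{K12} proved $p(2)=4$. Asinowski {\em et al.}~\cite{A13} proved $p(k)\le 3k-2$ for all $k$, and a lower bound of $1.677k-2.5$ for large $k$. To our knowledge neither bound has been improved since; see for instance~\cite{PU24}. The lower bound $2k-1$ in~\cite{C23} concerns the dual problem, in which the rectangles are colored.

Linear bounds can also be obtained by repeatedly removing a {\em $t$-shallow hitting set}, that is, a set with at least one and at most $t$ points in every range of size $m$. For bottomless rectangles, Planken and Ueckerdt~\cite{PU24} found such sets with $t=10$. Bursics, Csonka and Szepessy~\cite{BCS23} showed that they need not exist with $t=3$, so this method does not improve on $3k-2$.

Some of our ingredients have precedents. The semi-online model and the splitting of long gaps come from~\cite{A13}. The invariant of Section~\ref{sec:multi} is a deterministic relative of the uniform law for the gaps in Kakutani's splitting process~\cite{Ka76,Py80}. Repeated halving with small discrepancy, used in Section~\ref{sec:split}, is a standard technique~\cite{M99}. Our lower bound uses monotone chains of points as in~\cite{A13}, arranged in a tree in the spirit of~\cite{PTT}. The proofs below rely on none of these results.

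\section{Multicoloring point sets under insertion}
\label{sec:multi}

In this paper, a {\em dynamic point set} is a finite set of points on the real line that appear one at a time and never disappear. An {\em interval} is a set of points that are consecutive among those present. We let $p(k)$ be the least $m$ such that every dynamic point set has a $k$-coloring in which, at all times, every interval of $m$ points contains all colors.

A {\em semi-online} algorithm learns the points as they appear. After each arrival it may color any points that are still uncolored, but it never recolors a point. It is {\em online} if it colors each point on arrival. It is {\em $b$-fold} if coloring a point means giving it a set of at most $b$ colors; unless stated otherwise, $b=1$. The algorithm has {\em width} $m$ if, each time it has finished processing an arrival, every color occurs in every interval with at least $m$ points.

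\begin{theorem}
\label{thm:multi}
For every $n\ge1$ there is an online $n$-fold algorithm with $\binom{n+1}{2}$ colors and width $n$.
\end{theorem}

\begin{proof}
Only the order of the points matters, so we may assume that they lie in $(0,1)$. We start with a dummy point at every integer. The colors are the pairs $(d,a)$ with $0\le a<d\le n$, and the integer $x$ has the colors $(d,\,x\bmod d)$ for $1\le d\le n$.

The {\em distance} of two points is one plus the number of points between them. Two points are {\em $i$-neighbors} if both have color $i$ and no point between them does. We maintain two invariants:
\begin{enumerate}
\item[(a)] {\it two points at distance more than $n$ are not $i$-neighbors for any color $i$;}
\item[(b)] {\it two points at distance at most $n$ are $i$-neighbors for exactly one color $i$.}
\end{enumerate}
Both hold for the dummy points. Let $z$ be a new point. Denote the points to its left by $x_1,x_2,\dots$ and those to its right by $y_1,y_2,\dots$, in both cases starting with the nearest. The pairs whose distance grows from $n$ to $n+1$ are $(x_u,y_{n+1-u})$ for $1\le u\le n$. By (b), each of them is a pair of $i_u$-neighbors for exactly one color $i_u$. These colors are distinct, because a color has only one pair of neighbors enclosing $z$.

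We give $z$ the colors $i_1,\dots,i_n$. This replaces the pair $(x_u,y_{n+1-u})$ of $i_u$-neighbors by the pairs $(x_u,z)$ and $(z,y_{n+1-u})$, and changes no other pair of neighbors. The new pairs are precisely the $2n$ pairs at distance at most $n$ that contain $z$, and each of them arises once. Hence (a) and (b) are preserved.

Every color occurs on both sides of $(0,1)$, so by (a) it occurs in every interval of $n$ points.
\end{proof}

No online algorithm does better.

\begin{prop}
\label{prop:online}
If an online $b$-fold algorithm with $k$ colors has width $m$, then $k\le b(m+1)/2$.
\end{prop}

\begin{proof}
An adversary keeps the points divided into a left part and a right part. Let $\ell_i$ be the length of the longest suffix of the left part without color $i$, and $r_i$ the length of the longest such prefix of the right part. Then $\ell_i+r_i\le m-1$.

The adversary presents a point between the two parts, and the algorithm gives it a set $X$ of colors. Adding the point to the left part changes $\sum_i(\ell_i+r_i)$ by $k-|X|-\sum_{i\in X}\ell_i$. Adding it to the right part changes the sum by $k-|X|-\sum_{i\in X}r_i$. One of these two numbers is at least $k-b(m+1)/2$, and the adversary chooses that side. The sum stays bounded, so $k-b(m+1)/2\le0$.
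\end{proof}

\section{Splitting dynamic point sets}
\label{sec:split}

We next distribute the points among several {\em streams}. A point is {\em pending} from its arrival until it is sent to a stream, if that ever happens. Each stream is a dynamic point set of its own, in which a point appears when it is sent. The points of an interval that belong to a given stream form an interval of that stream.

The first lemma multiplies the number of colors in Theorem~\ref{thm:multi} without increasing the number of colors per point.

\begin{lemma}
\label{lem:double}
For all $n\ge1$ and $h\ge0$ there is a semi-online $n$-fold algorithm with $2^h\binom{n+1}{2}$ colors and integer width at most $2^h(\sqrt n+6)^2$.
\end{lemma}

\begin{proof}
From an algorithm of integer width $m$, we construct one with twice as many colors and integer width $m'\le 2m+6\sqrt m$. Then
\[
\sqrt{m'}+6\le\sqrt{2m}+3/\sqrt2+6\le\sqrt2\,(\sqrt m+6),
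\]
and the lemma follows from Theorem~\ref{thm:multi} by induction on $h$.

We run two copies of the algorithm, with disjoint sets of colors, on two streams $U$ and $U'$. Let $\Delta=\lceil\sqrt m\,\rceil$, and for $s\in\mathbb R$ let
\[
D(s)=|U\cap(-\infty,s)|-|U'\cap(-\infty,s)|.
\]
We maintain $|D(s)|\le\Delta$ for all $s$. Suppose that two pending points $x<y$ have fewer than $2\Delta$ sent points between them. Then $D$ does not take both values $\Delta$ and $-\Delta$ on $(x,y]$. Sending $x$ to $U$ and $y$ to $U'$ raises $D$ by one on $(x,y]$, the opposite choice lowers it by one there, and neither changes it elsewhere. So one of the two choices preserves the invariant. After each arrival we repeat this step as long as possible.

Now consider an interval with fewer than $m$ points of one stream. It has at most $m-1+2\Delta$ points of the other, hence at most $2m-2+2\Delta$ sent points. Any two pending points are separated by $2\Delta$ sent points, so it has at most $2+m/\Delta$ pending points. Its size is therefore at most $2m+2\Delta+m/\Delta<2m+3\sqrt m+2$. We can take $m'=\lceil 2m+3\sqrt m+2\rceil\le2m+6\sqrt m$.
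\end{proof}

We say that a stream arrives in {\em batches of size $B$} if it receives $B$ points at a time, and no earlier point of the stream lies between two points of the same batch.

\begin{lemma}
\label{lem:batch}
Let $q\ge5$, $B\ge1$ and $C$ be integers with $8q^2B\le C\le16q^2B$. There is a semi-online procedure that sends points to $C$ streams, each arriving in batches of size $B$, with the following property. Whenever an arrival has been processed, every interval $I$ contains at least
\[
\Bigl(1-\frac4q\Bigr)\frac{|I|}{C}-88q^2B^2
\]
points of each stream.
\end{lemma}

\begin{proof}
Put $t=8qB$, $\Delta=qtB=8q^2B^2$ and $L=t\Delta$. Note that $qt\le C\le 2qt$ and $L/q=t^2B$. Besides the streams $U_1,\dots,U_C$ we use an auxiliary stream $U_0$, whose points are discarded and serve only as a common reference. For $1\le j\le C$ and $s\in\mathbb R$ let
\[
D_j(s)=|U_j\cap(-\infty,s)|-\frac1t\,|U_0\cap(-\infty,s)|.
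\]
We maintain $|D_j(s)|\le2\Delta$ for all $j$ and $s$. This implies that, for every interval $I$,
\begin{equation}
\label{eq:ref}
\Bigl|\,|U_j\cap I|-\frac1t\,|U_0\cap I|\,\Bigr|\le4\Delta .
\end{equation}

As long as some interval $J$ with $|J|\le L$ has at least $3t^2B$ pending points, we perform the following {\em round}. Divide $J$ into three consecutive intervals $J_-,J_0,J_+$, each with at least $t^2B$ pending points. Divide $J_0$ into at most $t$ intervals of at most $\Delta$ points each. One of these, say $Z$, has at least $tB$ pending points. Let $z$ be the leftmost point of $Z$. For $j=1,\dots,C$ in turn, send a batch of $B$ pending points to $U_j$. The batch is taken from $J_-$ if $D_j(z)\le0$ before the round, and from $J_+$ otherwise. Finally, send $tB$ pending points of $Z$ to $U_0$.

We first check that the batches exist. By~\eqref{eq:ref}, the stream $U_j$ has at most $L/t+4\Delta=5\Delta$ points in $J$. They cut the prescribed interval $J_-$ or $J_+$ into at most $6\Delta$ pieces. When the turn of $U_j$ comes, that interval still has at least
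\[
t^2B-CB\ge tB(t-2q)\ge 6qtB^2=6\Delta B
\]
pending points. So one of the pieces has $B$ pending points, and these form a batch.

Next we check the invariant. The round adds $B$ points to $U_j$ and $tB$ points to $U_0$. Hence $D_j(s)$ changes only if $s$ is to the right of the leftmost of these points and not to the right of the rightmost. Consider such an $s$, and let $D_j$ denote the function before the round.
\begin{itemize}
\item Suppose $D_j(z)\le0$. The batch is to the left of $Z$, so the change lies in $[0,B]$. If $s\le z$, then $D_j(s)\le D_j(z)+|J|/t\le\Delta$. If $s>z$, then $D_j(s)\le D_j(z)+|Z|\le\Delta$.
\item Suppose $D_j(z)>0$. The batch is to the right of $Z$, so the change lies in $[-B,0]$. Here $s>z$, and $D_j(s)\ge D_j(z)-|J|/t\ge-\Delta$.
\end{itemize}
As $B\le\Delta$, the invariant is preserved in both cases.

When no further round is possible, an interval $I$ has at most $3(|I|+L)/q$ pending points. Fix $j\ge1$ and let $u=|U_j\cap I|$. By~\eqref{eq:ref}, $I$ has at most $t(u+4\Delta)$ points of $U_0$, and at most $u+8\Delta$ points of each of $U_1,\dots,U_C$. Therefore
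\[
\Bigl(1-\frac3q\Bigr)|I|-\frac{3L}{q}\le(C+t)(u+8\Delta).
\]
Since $C+t\le(1+1/q)C$ and $L/q\le\Delta C$, this gives $u\ge(1-4/q)|I|/C-11\Delta$.
\end{proof}

\section{Coloring point sets under insertion}
\label{sec:main}

In a stream that arrives in batches, $b$ points can play the role of one point with $b$ colors.

\begin{lemma}
\label{lem:group}
Let $q\ge2$ be an integer, and suppose that there is a semi-online $b$-fold algorithm with $k$ colors and width $m$. Then a stream arriving in batches of size $qb$ can be $k$-colored semi-online, with at most one color per point, so that after each batch every interval with at least
\[
b\Bigl(\frac{q(m+2)}{q-1}+2\Bigr)
\]
points contains all colors.
\end{lemma}

\begin{proof}
We keep the points partitioned into {\em groups} of $b$ consecutive points. Each group is either {\em live} or {\em dead}. Each live group holds one {\em token}, and the tokens, ordered as their groups, form a dynamic point set on which we run the $b$-fold algorithm. The points of a live group stay uncolored until its token is colored. At that moment we give the colors of the token to distinct points of the group.

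A {\em run} is a possibly empty sequence of consecutive groups. A run of $j$ groups, of which $d$ are dead, has {\em weight} $d-j/q$. We maintain two invariants:
\begin{enumerate}
\item[(a)] {\it every color of a token occurs in the group that holds it;}
\item[(b)] {\it every run has weight at most $2$.}
\end{enumerate}

If a new batch does not lie between two points of one group, we cut it into $q$ live groups with new tokens. This preserves both invariants.

Otherwise the batch lies inside a group $Z$. We cut the union of $Z$ and the batch into $q+1$ consecutive groups $Z_0,\dots,Z_q$. The groups $Z_1,\dots,Z_{q-1}$ consist of new points only. They are live and get new tokens. It remains to decide on $Z_0$ and $Z_q$.

If $Z$ was dead, then $Z_0$ and $Z_q$ are dead. Every nonempty run within $Z_0,\dots,Z_q$ has weight at most $1-1/q$, which was the weight of $Z$. So (b) is preserved.

If $Z$ was live, let $\alpha$ be the largest weight of a run ending just before $Z$, and $\beta$ the largest weight of a run starting just after $Z$. By (b) we have $\alpha+\beta-1/q\le2$. By symmetry we may assume $\alpha\le\beta$, so that $\alpha\le1+1/q$. We declare $Z_0$ dead and pass the token of $Z$ to $Z_q$. The set $Z_q\setminus Z$ consists of new points and has the same size as $Z\setminus Z_q$. We copy the colors of the latter set, if any, to the former, which preserves (a). To check (b), consider a run that contains one of $Z_0,\dots,Z_q$.
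\begin{itemize}
\item If it contains all of them, its weight is that of an old run, because $Z_0,\dots,Z_q$ together weigh $-1/q$, just as $Z$ did.
\item If it contains $Z_0$ but not $Z_q$, its weight is at most $\alpha+1-1/q\le2$.
\item If it does not contain $Z_0$, its weight is at most $\beta\le2$.
\end{itemize}

In all cases the old tokens keep their order, so we can present the new tokens one by one to the $b$-fold algorithm. An interval of the size given in the lemma contains a run of $j\ge q(m+2)/(q-1)$ groups. By (b), at least $j-j/q-2\ge m$ of them are live. Their tokens are consecutive, so together they have all $k$ colors. By (a), so does the interval.
\end{proof}

\begin{theorem}
\label{thm:main}
There is a deterministic semi-online algorithm that colors any dynamic point set with $k$ colors so that, at all times, every interval with at least $2k+O(k^{13/14})$ points contains all colors. In particular, $p(k)\le2k+O(k^{13/14})$.
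\end{theorem}

\begin{proof}
Adding unused colors to the palette and renaming them afterwards shows that it suffices to treat large $k$. Let
\[
q=\lfloor k^{1/14}\rfloor\ge5,\qquad n=q^2,\qquad B=qn=q^3 .
\]
Let $h\ge0$ be the largest integer for which $K=2^h\binom{n+1}{2}$ is at most $k/(8q^5)$, and put $C=\lceil k/K\rceil$. Then $8q^2B\le C\le16q^2B$ and $k\le CK\le(1+1/q)k$.

Lemma~\ref{lem:double} provides an $n$-fold algorithm with $K$ colors and width $m\le2^h(q+6)^2$. Since $K\ge2^hq^4/2$, we have $nm\le(2+O(1/q))K$ and $n=O(K/q)$. By Lemma~\ref{lem:group} with $b=n$, a stream arriving in batches of size $B$ can be $K$-colored so that every interval with at least $m'$ points contains all $K$ colors, where $m'\le(2+O(1/q))K$.

We split the input into $C$ such streams by Lemma~\ref{lem:batch}, and color each of them in this way with its own $K$ colors. An interval has at least $m'$ points of every stream, and hence contains all $CK$ colors, as soon as its size is at least
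\[
\frac{C\,(m'+88q^8)}{1-4/q}\le\bigl(2+O(1/q)\bigr)CK+O(q^{13})=2k+O(k^{13/14}).
\]
The $CK-k$ surplus colors are identified with color $1$. Points that are still uncolored at the end may be given any color.
\end{proof}

\section{Coloring points with respect to bottomless rectangles}
\label{sec:bottom}

A {\em bottomless rectangle} is a set $[a,b]\times(-\infty,c]$. Given a finite set in the plane, we may perturb it so that all coordinates are distinct, without losing any of the subsets cut out by such rectangles. Now regard the point $(x,y)$ as a point that appears at $x$ at time $y$. As observed in~\cite{A13}, the subsets cut out by bottomless rectangles are then exactly the intervals of this dynamic point set, taken over all times. So Theorem~\ref{thm:main} has the following planar form.

\begin{cor}
\label{cor:main}
Every finite set in the plane has a $k$-coloring in which all colors occur in every bottomless rectangle with at least $2k+O(k^{13/14})$ points of the set.
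\end{cor}

Theorem~\ref{thm:multi} alone gives a fractional version with no error term.

\begin{cor}
\label{cor:lp}
Let $S\subset\mathbb R^2$ be finite, let $\mathcal R$ be a finite family of bottomless rectangles, and let $x\colon S\to\mathbb Q_{\ge0}$ satisfy $\sum_{v\in S\cap R}x_v\ge1$ for all $R\in\mathcal R$. Then there is a random subset of $S$ that always meets every $R\in\mathcal R$ and contains each $v$ with probability at most $2x_v$. In particular, the integrality gap of the weighted hitting set problem for bottomless rectangles is at most $2$.
\end{cor}

\begin{proof}
We may assume that no point of $S$ is on the boundary of a rectangle. Let $n$ be a common denominator of the values $x_v$, and replace each $v$ by $nx_v$ copies very close to it. Every $R\in\mathcal R$ contains at least $n$ copies, so it contains all colors of the multicoloring given by Theorem~\ref{thm:multi}. Choose a color uniformly at random, and select the points having a copy of that color. The point $v$ is selected with probability at most $nx_v\cdot n/\binom{n+1}{2}\le2x_v$.
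\end{proof}

\section{Lower Bound}
\label{sec:lb}

The following bound applies to all colorings, including those computed with full knowledge of the point set. By Section~\ref{sec:bottom}, it holds for bottomless rectangles as well.

\begin{theorem}
\label{thm:lb}
For every $k$ we have $p(k)>(1+1/\sqrt2)\,k-4$.
\end{theorem}

\begin{proof}
For $k\le4$ this follows from $p(k)\ge k$. Let $k\ge5$, and put
\[
a=\lceil k/2\rceil-1,\qquad m=\lfloor(2+\sqrt2)\,a-1/2\rfloor .
\]
It suffices to show $p(k)>m$, since $m+1>(2+\sqrt2)(k/2-1)-1/2>(1+1/\sqrt2)k-4$. As $a\ge2$, we have $m>2a$. Moreover, $m+\frac12\le(2+\sqrt2)a$ is equivalent to $\sqrt2\,(m-a+\frac12)\le m+\frac12$. Squaring this gives
\begin{equation}
\label{eq:choice}
2(m-a)(m-a+1)\le m(m+1).
\end{equation}

Let $N$ be a large integer. A {\em chain} is a set of $N+m-1$ consecutive points that appear from left to right. Its first $N$ points are its {\em sites}. We build generations $0,1,\dots,N$ of chains, starting with a single chain. Once generation $j<N$ is complete, we go through its sites from left to right. For each site $z$ we insert a chain of generation $j+1$, the {\em child} of $z$, placing each of its points immediately to the left of $z$.

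When a generation is complete, each of its chains is an interval. Moreover, while the child of $z$ is being inserted, $z$ and the next $m-1$ points of its chain still form an interval, because the sites to the right of $z$ have not been treated yet.

Suppose that this dynamic point set has a $k$-coloring in which, at all times, every interval of $m$ points contains all colors. For a site $z$ and a color $i$, read the chain of $z$ from $z$ onwards, and let $r_i(z)\le m-1$ be the number of points that precede the first point of color $i$. Let $M_j(s)$ be the fraction of pairs $(z,i)$ with $r_i(z)\ge s$, where $z$ ranges over the sites of generation $j$. Put $M(s)=\frac1N\sum_{j=1}^NM_j(s)$. The function $M$ is nonincreasing. Since $a$ points have at most $a$ colors,
\begin{equation}
\label{eq:half}
M(a)\ge1-\frac ak\ge\frac12+\frac1{2k}.
\end{equation}

\begin{claim}
\label{claim:step}
For $1\le s\le m-1$ we have
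\[
(s+1)M(s)-sM(s+1)+M(m-s)\le1+\frac{m^2+1}{N}.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:step}]
Fix a color $i$ and a site $z$ of generation $j<N$. Let $c_r$ be the number of sites $z'$ in the child of $z$ with $r_i(z')=r$. If $r_i(z')=r\ge1$ and $z'$ is not the last site, then the next site has the value $r-1$. Hence $c_r\le c_{r-1}+1$, and so $sc_s\le c_0+\dots+c_{s-1}+m^2$. It follows that
\begin{equation}
\label{eq:child}
\sum_{r\ge s}c_r+sc_s\le N+m^2 .
\end{equation}

Now suppose that $r_i(z)\ge m-s$, and take any $s$ consecutive points of the child. When the last of them appears, they form an interval of $m$ points together with the $m-s$ points starting at $z$. The latter miss color $i$, so the former contain it. In this case the left side of~\eqref{eq:child} is therefore zero.

Dividing by $N$ and averaging over $i$ and $z$, we obtain
\[
M_{j+1}(s)+s\bigl(M_{j+1}(s)-M_{j+1}(s+1)\bigr)\le1-M_j(m-s)+\frac{m^2}{N}.
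\]
The claim follows by averaging over $j=0,\dots,N-1$, because the average of $M_j(m-s)$ over these $j$ is at least $M(m-s)-1/N$.
\end{proof}

In terms of $f=M-\frac12$, the claim reads
\begin{equation}
\label{eq:f}
(s+1)f(s)-sf(s+1)+f(m-s)\le\frac{m^2+1}{N}.
\end{equation}
We combine these inequalities using the multipliers
\[
w_s=\frac{P-2s(s+1)}{s(s+1)(m-s)},\qquad\text{where }P=m(m+1).
\]
By~\eqref{eq:choice}, $w_s\ge0$ for $a\le s\le m-a$. For $2\le s\le m-1$ we have
\begin{equation}
\label{eq:w}
(s+1)w_s-(s-1)w_{s-1}+w_{m-s}=0 .
\end{equation}
Indeed, with $d=m-s$, the left side multiplied by $sd(d+1)$ equals
\begin{multline*}
\bigl(P-2s(s+1)\bigr)(d+1)-\bigl(P-2s(s-1)\bigr)d+P-2d(d+1)\\
=2P-2(s+d)(s+d+1)=0 .
\end{multline*}

Multiply~\eqref{eq:f} by $w_s$ and sum over $a\le s\le m-a-1$. By~\eqref{eq:w}, the coefficient of $f(s)$ vanishes for $a<s<m-a$, and the coefficient of $f(m-a)$ is $-(m-a+1)w_{m-a}$. The coefficient of $f(a)$ is $(a+1)w_a$. Thus
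\[
\alpha f(a)-\beta f(m-a)\le\frac{\gamma}{N},
\]
where $\gamma$ depends only on $k$, and
\[
\alpha=\frac{P-2a(a+1)}{a(m-a)}\;>\;\beta=\frac{P-2(m-a)(m-a+1)}{a(m-a)}\;\ge\;0 .
\]
Since $f(m-a)\le f(a)$, inequality~\eqref{eq:half} shows that the left side is at least $(\alpha-\beta)/(2k)$. This is a contradiction for large $N$.
\end{proof}

\section{The Remaining Gap}
\label{sec:gap}

The ratio $p(k)/k$ has a limit. To see this, note that the splitting procedures of Section~\ref{sec:split} remain valid when the streams are colored offline. The proof of Lemma~\ref{lem:double} gives $p(2^hk_0)\le2^h(\sqrt{p(k_0)}+6)^2$. Lemma~\ref{lem:batch} with $B=1$ gives $p(CK)\le C(p(K)+88q^2)/(1-4/q)+1$ for $8q^2\le C\le16q^2$. For fixed $q$ and $k_0$, every large $k$ satisfies $k\le C2^hk_0\le(1+1/q)k$ for some such $C$ and some $h$. Hence
\[
\limsup_{k\to\infty}\frac{p(k)}{k}\le\frac{1+1/q}{1-4/q}\cdot\frac{(\sqrt{p(k_0)}+6)^2}{k_0}.
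\]
Letting $q$ and $k_0$ grow, the latter along a sequence that attains the lower limit, proves the assertion. By Theorems~\ref{thm:main} and~\ref{thm:lb},
\[
1+\frac1{\sqrt2}\;\le\;\lim_{k\to\infty}\frac{p(k)}{k}\;\le\;2 .
\]

We have not been able to determine this limit. Proposition~\ref{prop:online} shows that online multicolorings cannot give a constant below $2$, but it says nothing about algorithms that delay their decisions or know the future. Also, Theorem~\ref{thm:main} improves on $3k-2$ only for very large $k$, and we do not know whether $p(k)\le2k$ holds for every $k$.

\end{document}
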